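\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator*{\colim}{colim}

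\title{Higher Coherence for Closed Monoidal Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a higher coherence theorem for closed monoidal fibrations. Over any base satisfying a convexity condition, the closed monoidal fibration of $\infty$-categories freely generated by a set of objects has discrete mapping spaces, and so agrees with the free one among ordinary categories. In particular, the free closed symmetric monoidal $\infty$-category is an ordinary category, and the Kelly--Mac~Lane theorem holds with all higher coherences. For the fibrewise operations $f^*$, $f_*$, $\otimes$ and $[-,-]$, we show that higher coherence holds if and only if the base category is factorization preordered. Finally, we obtain it for all six of Grothendieck's operations along the projections between iterated fibre products of a finite commutative diagram.
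\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}The monoidal Grothendieck construction of Moeller and Vasilakopoulou \cite{MV} identifies monoidal fibrations with lax monoidal pseudofunctors into $\Cat$. Over a cartesian base, it further identifies these global structures with fibrewise ones, as in Shulman's work \cite{Shu}. Many of the main examples, such as derived categories of sheaves or parametrized spectra, have two additional features. They are \emph{closed}: tensor products and reindexing functors have right adjoints. They also arise as homotopy categories of $\infty$-categories, where the same correspondence is available \cite{Ram}. This raises the question of how much of the higher structure the 2-categorical theory accounts for. A diagram chase showing that two canonical maps agree gives a homotopy between them in every $\infty$-categorical model. A different chase might give a different homotopy, and so on in every dimension.

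Our purpose is to show that, for a wide class of bases, this never happens. Theorem~\ref{thm:main} states that over a \emph{convex} base the free closed monoidal fibration of $\infty$-categories has discrete mapping spaces. Thus the finitely many classical axioms already force all higher coherences: any diagram of canonical maps which commutes for formal reasons in ordinary categories, of whatever shape, lifts to a homotopy coherent diagram in every $\infty$-categorical model. The base may be trivial, in which case we find that the free closed symmetric monoidal $\infty$-category is an ordinary category, with no restriction on how the unit object occurs. The base may also consist of correspondences, in which case Theorem~\ref{thm:six} gives higher coherence for the six operations.

Some hypothesis on the base is needed, and in the fibrewise setting we determine it exactly. By Theorem~\ref{thm:fibrewise}, higher coherence for $f^*,f_*,\otimes,[-,-]$ over a category $\J$ holds if and only if each commutative square in $\J$ has at most one diagonal filler. It therefore holds over every poset, that is, over every commutative diagram. It fails as soon as the base contains a diagonal together with two distinct projections and a terminal object, and we exhibit an essential loop of canonical maps in that case.

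Ordinary coherence for these structures has a long history. Kelly and Mac~Lane treated closed categories \cite{KM}, and Lewis treated closed functors \cite{Lew}. Reich \cite{Rei} and Malkiewich and Ponto \cite{MP} proved coherence theorems for indexed categories, and the general problem is emphasized by Fausk, Hu and May \cite{FHM}. The condition on $\J$ above is due to Dawson, Par\'e and Pronk \cite{DPP}, who used it to decide equality after freely adjoining adjoints. Clarke, Scherer and Zeilberger \cite{CSZ} obtain canonical forms in free bifibrations under the same condition. These works determine when two canonical maps are equal. Our result is complementary, since it reduces all higher questions to that one. Its closest predecessors are the theorem of Riehl and Verity that the free homotopy coherent adjunction is an ordinary 2-category \cite{RV}, and Uemura's coherence theorem for $\infty$-type theories \cite{Uem}. We know of no earlier result of this kind for the internal homs of a non-cartesian tensor product.

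The proof uses normalization by gluing \cite{AHS,Fio,Has}, together with Uemura's idea of deducing discreteness from normalization. The glued category is itself a monoidal Grothendieck construction. The difficulty is that independent evaluations in a monoidal category can be performed in any order, so that normal forms appear to carry higher homotopies of their own. We organize these homotopies into a cubical complex and show that over a convex base they are trivial. This step is related to the study of directed paths in cube complexes \cite{GM,Zie}. Performing every evaluation as early as possible is analogous to the maximal multifocusing used in \cite{CSZ}.

\subsection*{Outline of the paper}

Section~\ref{sec:prelim} sets up closed monoidal fibrations and their free objects. Section~\ref{sec:main} introduces convex bases and proves the coherence theorem. Section~\ref{sec:fibrewise} treats fibrewise structures, where we also prove the converse. Section~\ref{sec:examples} applies the theorem to closed monoidal categories and to the six operations. Appendix~\ref{sec:cubes} contains the cubical computation used in Section~\ref{sec:main}.

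\section{Preliminaries}\label{sec:prelim}

We use $\infty$-categories and $\infty$-operads as in \cite{HTT,HA}. An $\infty$-category is \define{ordinary} if its mapping spaces are discrete. We write $h$ for the homotopy category, $\PP(\mathcal C)$ for presheaves of spaces on $\mathcal C$, and $y$ for the Yoneda embedding. All colimits are homotopy colimits.

\subsection{Monoidal fibrations as algebras}

It is convenient to let the base be a multicategory. A \define{base} $\M$ is a small $\infty$-operad whose spaces of operations $\M(X_1,\dots,X_n;Y)$ are 1-groupoids, together with a set of objects, called \define{modes}, which meets every equivalence class. Any ordinary symmetric multicategory is a base. We write $\alpha\circ_i\beta$ for the substitution of $\beta$ into the input $i$ of $\alpha$.

An \define{algebra} $\D$ is an $\M$-algebra in $(\Cat_\infty,\times)$. It has a \define{fibre} $\D(X)$ for each mode, and a functor
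\[
\alpha\colon \D(X_1)\times\dots\times\D(X_n)\to\D(Y)
\]
for each operation. Equivalently, it is a cocartesian fibration of $\infty$-operads over $\M$. Suppose that $\M$ underlies a symmetric monoidal category $\mathcal X$. Then the algebras with ordinary fibres are the symmetric monoidal opindexed categories over $\mathcal X$, or equivalently the symmetric monoidal opfibrations \cite[\S3]{MV}. See \cite{Ram} for arbitrary fibres.

We use two standard facts, from \cite[\S\S3.1.3, 3.2.3]{HA} and \cite[\S4.8.1]{HA} respectively.
\begin{enumerate}
\item[(F1)] If $\mathcal V$ is presentably symmetric monoidal, then $\M$-algebras in $\mathcal V$ form a presentable $\infty$-category. The free algebra on a family $C$ indexed by the modes is
\[
\Free(C)(Y)=\coprod_{n\ge0}\Big(\coprod_{X_1,\dots,X_n}\M(X_1,\dots,X_n;Y)\otimes C(X_1)\otimes\dots\otimes C(X_n)\Big)_{h\Sigma_n}.
\]
A colimit-preserving symmetric monoidal functor between two such $\infty$-categories preserves free algebras and colimits of algebras.
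\item[(F2)] If $\OO$ is a small algebra, the $\infty$-categories $\PP(\OO(X))$ form an algebra $\PP(\OO)$ under Day convolution. Its operations preserve colimits in each variable. The morphism $y\colon\OO\to\PP(\OO)$ is universal among morphisms to algebras with cocomplete fibres and with this property.
\end{enumerate}

\subsection{Closed algebras}

Let $\beta$ be an operation and $p$ one of its inputs. We write $\beta(\vec A,C)$ when $C$ is placed at $p$ and the objects $\vec A$ at the remaining inputs.

\begin{defi}
An algebra is \define{closed} if every functor $\beta(\vec A,-)$ has a right adjoint, denoted by $\beta^p(\vec A;-)$. A morphism of closed algebras is \define{closed} if it commutes with these right adjoints, that is, if it takes counits to counits.
\end{defi}

Closed algebras with ordinary fibres are the bifibrations of multicategories studied in \cite{Hor,LSR}. We now fix a set of \define{atoms}, each with a mode.

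\begin{prop}\label{prop:free}
Among small closed algebras equipped with an object of the appropriate fibre for each atom, there is an initial one $\LL$. The algebra $h\LL$ is initial among those with ordinary fibres.
\end{prop}

\begin{proof}
For each pair $(\beta,p)$, let $E_{\beta,p}(\D)$ be the space of tuples $(\vec A,C,B)$ equipped with a map $\beta(\vec A,C)\to B$. Algebras $\D$ together with maps of spaces $U_{\beta,p}\to E_{\beta,p}(\D)$ form a presentable $\infty$-category. Closed algebras, with $U_{\beta,p}$ the space of counits, form the full subcategory on which the maps
\[
U_{\beta,p}\to\{(\vec A,B)\},\qquad
\{(u,\,C'\to C)\}\to\{(u,\,\beta(\vec A,C')\to B)\}
\]
are equivalences. Here $u\in U_{\beta,p}$ lies over $(\vec A,C,B)$, and the second map is given by composition. All these spaces depend accessibly on the object and preserve limits, so they are corepresentable. Hence closed algebras form an accessible localization \cite[5.5.2.7, 5.5.4.15]{HTT}. The space of choices of an object for each atom is likewise corepresentable, and we let $\LL$ corepresent it. The last claim holds because $h$ is left adjoint to the inclusion of ordinary categories and preserves finite products and adjunctions.
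\end{proof}

The \define{formulas} are generated from the atoms by the rules $\beta(\vec A)$ and $\beta^p(\vec A;B)$. Each names an object of $\LL$. They span a full closed subalgebra, so by initiality every object of $\LL$ is equivalent to a formula. The universal property extends to locally small targets, because there too the formulas span a small closed subalgebra. We call $\Map_\LL(A,B)$ the space of \define{canonical maps} from $A$ to $B$.

\section{The Coherence Theorem}\label{sec:main}

We shall exhibit each space of canonical maps as a retract of a set of normal forms. After stating the hypothesis on the base, we study algebras which are free on generating morphisms. We then glue one of them to $\LL$.

\subsection{Convex bases}

A \define{decomposition} of an operation $\alpha$ is an equivalence
\[
\alpha\simeq\gamma(\sigma_1,\dots,\sigma_k),
\]
where the $\sigma_j$ are substituted into $k$ distinct inputs of $\gamma$, and each $\sigma_j$ has at least one input. The data include the modes of those $k$ inputs, and the set of inputs of $\alpha$ belonging to each $\sigma_j$. We identify decompositions which differ by isomorphisms of $\gamma$ and the $\sigma_j$. Under (C1) below, such isomorphisms are unique.

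A decomposition with $k=1$ is a \define{factor} of $\alpha$. Any decomposition determines $k$ factors, by absorbing all but one of the $\sigma_j$ into $\gamma$. These factors involve disjoint sets of inputs of $\alpha$. A set of factors arising in this way is \define{compatible}.

\begin{defi}\label{def:convex}
The base $\M$ is \define{convex} if the following hold.
\begin{enumerate}
\item[(C1)] The composition functors $(\alpha,\beta)\mapsto\alpha\circ_i\beta$ are faithful.
\item[(C2)] Every decomposition is determined by its factors.
\item[(C3)] Consider the map from factors of $\beta$ to factors of $\alpha\circ_i\beta$, and the map from factors of $\alpha$ not involving $i$ to factors of $\alpha\circ_i\beta$. Each is injective, and a set of factors whose image is compatible is itself compatible.
\end{enumerate}
\end{defi}

\subsection{Contexts and steps}\label{sec:contexts}

Let $V$ be a set of \define{variables}, each with a mode and a weight in $\mathbb N$. The fibres of $S=\Free(V)$ are groupoids, whose objects we call \define{contexts}. A context $c$ is thus an operation whose inputs are labelled by variables. Its \define{weight} $w(c)$ is the sum of the weights of these labels.

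A \define{signature} $G$ consists of a small groupoid $G(Y)$ of \define{generators} for each mode, and functors $\src,\tgt\colon G(Y)\to S(Y)$. We require that $\src$ is faithful and that $w(\src g)>w(\tgt g)$ for all $g$. In particular every source has an input. Define $\OO_G$ as the pushout of algebras
\begin{equation}\label{eq:pushout}
\OO_G=S\amalg_{\Free(G\times\partial[1])}\Free(G\times[1]).
\end{equation}
A morphism $\OO_G\to\D$ amounts to a choice of objects for the variables, together with a map from the image of $\src g$ to the image of $\tgt g$, natural in $g$.

Assume (C1) and (C2). A \define{cube} $\sigma$ at a context $c$ is an equivalence
\[
c\simeq\gamma(\src g_1,\dots,\src g_k),
\]
where the remaining inputs of $\gamma$ are labelled by variables. We put $c/\sigma=\gamma(\tgt g_1,\dots,\tgt g_k)$. The cube determines a functor $[1]^k\to\OO_G$, whose diagonal we also denote by $\sigma\colon c\to c/\sigma$. A cube with $k=1$ is a \define{step}.

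A step consists of a factor of the operation underlying $c$ and a point in the corresponding fibre of $\src$. That fibre is a set. By (C2), the cubes at $c$ are therefore the simplices of a simplicial complex $\St(c)$. Its vertices are the steps, and a finite set of steps is a simplex when it lies bijectively over a compatible set of factors. For simplices $\sigma\subseteq\tau$, the cube $\tau$ has a face $\tau/\sigma$ from $c/\sigma$ to $c/\tau$, and $\tau=(\tau/\sigma)\circ\sigma$. We abbreviate $(\sigma\cup\{t\})/\sigma$ to $t/\sigma$.

The following is proved in Appendix~\ref{sec:cubes}.

\begin{prop}\label{prop:maps}
Assume \textup{(C1)} and \textup{(C2)}. Every object of $\OO_G$ is a context, and for contexts $c,d$ of the same mode
\[
\Map_{\OO_G}(c,d)\simeq
\begin{cases}
\Map_S(c,d)&\text{if }w(c)\le w(d),\\[2pt]
\displaystyle\colim_{\emptyset\ne\sigma\in\St(c)}\Map_{\OO_G}(c/\sigma,d)&\text{if }w(c)>w(d).
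\end{cases}
\]
The colimit is over the opposite of the poset of nonempty simplices, and all maps are given by precomposition.
\end{prop}

It follows that every morphism of $\OO_G$ is a composite of steps and isomorphisms. For the rest of this section we assume that $\M$ is convex. Recall that a subcomplex is \emph{full} if it contains every simplex whose vertices it contains.

\begin{lem}\label{lem:full}
For $\sigma\in\St(c)$, the map $t\mapsto t/\sigma$ embeds the link of $\sigma$ as a full subcomplex of $\St(c/\sigma)$. For contexts $\vec c$, the functor $b=\beta(\vec c,-)$ embeds $\St(c)$ as a full subcomplex of $\St(bc)$.
\end{lem}

\begin{proof}
Write $\sigma$ as $c\simeq\gamma(\src g_1,\dots,\src g_k)$. The cubes containing $\sigma$ correspond to the cubes at $\gamma$ which avoid its $k$ distinguished inputs. The first map substitutes the $\tgt g_j$ into these inputs. The second composes with $\beta$ and then substitutes $\vec c$. Both claims follow by repeated use of (C3).
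\end{proof}

For a morphism $\varphi\colon c\to d$, let $\In(\varphi)$ be the set of steps at $c$ through which $\varphi$ factors.

\begin{prop}\label{prop:ordinary}
Let $c,d$ be contexts of the same mode.
\begin{enumerate}
\item The space $\Map(c,d)$ is discrete.
\item For each $\sigma\in\St(c)$, precomposition $\Map(c/\sigma,d)\to\Map(c,d)$ is injective.
\item For each $\varphi\colon c\to d$, the set $\In(\varphi)$ is a simplex and $\varphi$ factors through it.
\end{enumerate}
In particular, the fibres of $\OO_G$ are ordinary categories in which every morphism is epic.
\end{prop}

\begin{proof}
We use induction on $w(c)$. If $w(c)\le w(d)$, then no map to $d$ factors through a step, and the claims are clear. Otherwise, by Proposition~\ref{prop:maps} and induction, $\Map(c,d)$ is the classifying space of a poset $Q$. Its elements are the pairs $(\sigma,\psi)$ with $\emptyset\ne\sigma\in\St(c)$ and $\psi\colon c/\sigma\to d$. We have $(\sigma,\psi)\le(\tau,\chi)$ when $\sigma\subseteq\tau$ and $\psi=\chi\circ(\tau/\sigma)$.

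Given $x=(\sigma,\psi)$, put
\[
\sigma^+=\sigma\cup\{t\text{ in the link of }\sigma : t/\sigma\in\In(\psi)\}.
\]
By (3) for $\psi$ and Lemma~\ref{lem:full}, this is a simplex, and $\psi=\psi^+\circ(\sigma^+/\sigma)$ for some $\psi^+$. Let $x^+=(\sigma^+,\psi^+)$. If $x\le(\tau,\chi)$, then $\tau\subseteq\sigma^+$. Cancelling $\tau/\sigma$ by (2) gives $\chi=\psi^+\circ(\sigma^+/\tau)$. So $x^+$ is the greatest element above $x$.

It follows that $x\le z$ implies $x^+=z^+$. Each component of $Q$ therefore has a greatest element and is contractible, which proves (1). The component corresponding to $\varphi$ consists of all factorizations of $\varphi$ through nonempty simplices. If $(\tau,\chi)$ is its greatest element, then $\tau=\In(\varphi)$, which proves (3). A factorization through $\sigma$ must equal $\chi\circ(\tau/\sigma)$, which proves (2).
\end{proof}

Fix $b=\beta(\vec c,-)$. A morphism $\varphi\colon bc\to d$ is \define{reduced} if $\In(\varphi)$ contains no step of the form $bt$ with $t$ a step at $c$.

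\begin{prop}\label{prop:reduced}
Let $R$ be the groupoid of pairs $(c',\varphi')$ with $\varphi'\colon bc'\to d$ reduced. Then
\[
\Map(b(-),d)\simeq\colim_{(c',\varphi')\in R}y(c').
\]
\end{prop}

\begin{proof}
Fix $\varphi\colon bc\to d$, and consider the factorizations $\varphi=\varphi'\circ b\chi$ with $\chi\colon c\to c'$. Since all morphisms are epic, these form a preorder. It has a least element and is generated by steps and isomorphisms. Its strictly increasing chains are finite, because steps lower the weight. An element is maximal exactly when $\varphi'$ is reduced.

Suppose $t,u$ are distinct steps at $c'$ with $bt,bu\in\In(\varphi')$. By Proposition~\ref{prop:ordinary}(3) and Lemma~\ref{lem:full}, $\{t,u\}$ is a simplex and $\varphi'$ factors through its image under $b$. The steps are thus locally confluent. By Newman's lemma there is exactly one maximal element up to unique isomorphism. The groupoid of maximal elements is the fibre over $\varphi$ of the map $\colim_R\Map(c,c')\to\Map(bc,d)$, so this map is an equivalence.
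\end{proof}

\begin{lem}\label{lem:monotone}
Let $G\subseteq G'$ be a union of components of a signature. Then $\OO_G$ is a subcategory of $\OO_{G'}$, and for $\varphi$ in $\OO_G$ the set $\In(\varphi)$ is the same in both.
\end{lem}

\begin{proof}
There is a morphism from $\OO_{G'}$ to the one-object symmetric monoidal category $\mathbb N$ which sends the generators in $G$ to $0$ and all others to $1$. By Proposition~\ref{prop:maps} and induction on weight, $\OO_G$ consists of the morphisms sent to $0$. If a composite is sent to $0$, so are both of its terms.
\end{proof}

\subsection{Gluing}

Let $i\colon\OO\to\LL$ be any morphism from a small algebra. It induces $i_!\colon\PP(\OO)\to\PP(\LL)$. Form the pullback of algebras
\[
\Gl(i)=\PP(\OO)\times_{\PP(\LL)}\PP(\LL)^{[1]}\times_{\PP(\LL)}\LL.
\]
An object is a pair $(P,A)$ with a map $i_!P\to yA$, or equivalently with a map from $P$ to $i^*A=\Map(i(-),A)$. The projection $\pi\colon\Gl(i)\to\LL$ is the monoidal Grothendieck construction on $A\mapsto\PP(\OO)_{/i^*A}$. Mapping spaces are given by
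\[
\Map\big((P,A),(Q,B)\big)=\Map(P,Q)\times_{\Map(i_!P,\,yB)}\Map_\LL(A,B).
\]
There is a morphism of algebras $j\colon\OO\to\Gl(i)$ with $jc=(yc,ic)$, and it satisfies
\begin{equation}\label{eq:yoneda}
\Map\big(jc,(Q,B)\big)\simeq Q(c).
\end{equation}

\begin{lem}\label{lem:glue}
The algebra $\Gl(i)$ is closed, and $\pi$ is a closed morphism. The presheaf part of $\beta^p(j\vec c\,;(Q,B))$ is $c\mapsto Q(\beta(\vec c,c))$, and its structure map is obtained from that of $Q$ by transposition.
\end{lem}

\begin{proof}
Let $(P_q,A_q)$ be objects at the inputs $q\ne p$, and put $C=\beta^p(\vec A;B)$. The structure maps and the counit of $C$ give a map $\Map(i_!R,yC)\to\Map(i_!\beta(\vec P,R),yB)$, natural in $R$. The functor
\[
R\longmapsto\Map(\beta(\vec P,R),Q)\times_{\Map(i_!\beta(\vec P,R),\,yB)}\Map(i_!R,yC)
\]
takes colimits to limits. It is therefore represented by a presheaf $H$, equipped with a map $i_!H\to yC$. For any $(R,D)$ we obtain
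\[
\Map\big((R,D),(H,C)\big)\simeq\Map(\beta(\vec P,R),Q)\times_{\Map(i_!\beta(\vec P,R),\,yB)}\Map_\LL(D,C).
\]
Since $\Map_\LL(D,C)\simeq\Map_\LL(\beta(\vec A,D),B)$, this is the universal property of the right adjoint, and the counit lies over that of $C$. When $(P_q,A_q)=jc_q$ and $R=yc$, the first map of this proof is the adjunction equivalence. This gives the last claim.
\end{proof}

\subsection{The equivalence \texorpdfstring{$\LL\simeq h\LL$}{L = hL}}

From now on, let $V$ be the set of formulas which are atoms or have the form $\beta^p(\vec A;B)$. The weight of a variable is the number of connectives in it. Each formula $A$ determines a context $\bar A$: a variable determines itself, and $\overline{\beta(A_1,\dots,A_n)}=\beta(\bar A_1,\dots,\bar A_n)$. For a list $\vec A$, we write $\bar{\mathbf A}$ for the corresponding list of contexts. A variable $\beta^p(\vec A;B)$ has greater weight than $\bar B$.

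Given a signature $G$, we define for each formula $A$ a groupoid $T_G(A)$ with a functor $t\mapsto\Gamma_t$ to contexts.
\begin{itemize}
\item For an atom $a$, the groupoid is a point and $\Gamma=a$.
\item For $\beta(A_1,\dots,A_n)$, it is $\prod_qT_G(A_q)$, and $\Gamma_{\vec t}=\beta(\Gamma_{t_1},\dots,\Gamma_{t_n})$.
\item For $\beta^p(\vec A;B)$, it is the groupoid of triples $(c,t,\varphi)$, where $t\in T_G(B)$ and $\varphi\colon\beta(\bar{\mathbf A},c)\to\Gamma_t$ is reduced. Here $\Gamma_{(c,t,\varphi)}=c$.
\end{itemize}
The presheaf of \define{normal forms} of $A$ is $n(A)=\colim_{t\in T_G(A)}y(\Gamma_t)$.

Suppose also that $i\colon\OO_G\to\LL$ sends each variable to the object it names, so that $i\bar A\simeq A$. We define maps $e_t\colon i\Gamma_t\to A$, natural in $t$. In the three cases above, they are respectively the identity, the map $\beta(e_{t_1},\dots,e_{t_n})$, and the transpose of $e_t\circ i\varphi$. They make $N(A)=(n(A),A)$ into an object of $\Gl(i)$.

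\begin{lem}\label{lem:normal}
Each functor $\Gamma$ is faithful, and each $n(A)$ is a presheaf of sets. There are equivalences over identities of $\LL$
\[
N(a)\simeq ja,\qquad N(\beta(\vec A))\simeq\beta(N\vec A),\qquad N(\beta^p(\vec A;B))\simeq\beta^p(j\bar{\mathbf A};NB).
\]
\end{lem}

\begin{proof}
We prove faithfulness by induction on the formula. The second case follows from (C1). In the third, an automorphism which is the identity on $c$ is an automorphism $\theta$ of $t$ with $\Gamma_\theta\circ\varphi=\varphi$. Since $\varphi$ is epic, $\Gamma_\theta$ is the identity, and hence so is $\theta$. The same argument shows that $\mathrm{Aut}(t)$ acts freely on the set $\Map(c,\Gamma_t)$. So $n(A)(c)$ is discrete.

The first equivalence holds by definition, and the second follows from (F2). By Lemma~\ref{lem:glue}, the presheaf part of $\beta^p(j\bar{\mathbf A};NB)$ is
\[
c\longmapsto\colim_{t\in T_G(B)}\Map(\beta(\bar{\mathbf A},c),\Gamma_t).
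\]
This is $n(\beta^p(\vec A;B))$ by Proposition~\ref{prop:reduced}. On both sides the structure map is given by transposition.
\end{proof}

It remains to choose the signature so that a variable can be applied to normal forms.

\begin{lem}\label{lem:apply}
One can choose $G$ and $i$ so that, for each variable $v=\beta^p(\vec A;B)$, there is a map
\[
\mathrm{app}_v\colon\beta(N\vec A,jv)\to j\bar B
\]
in $\Gl(i)$ lying over the counit $\beta(\vec A,v)\to B$.
\end{lem}

\begin{proof}
For a signature $G$, let $\Phi(G)$ be the disjoint union, over the variables $v=\beta^p(\vec A;B)$, of the groupoids $\prod_{q\ne p}T_G(A_q)$. Put
\[
\src(\vec t\,)=\beta\big((\Gamma_{t_q})_{q\ne p},v\big),\qquad\tgt(\vec t\,)=\bar B.
\]
The source is faithful by Lemma~\ref{lem:normal} and (C1), and $w(v)>w(\bar B)$. So $\Phi(G)$ is a signature.

If $G\subseteq G'$ is a union of components, then so is $T_G(A)\subseteq T_{G'}(A)$, by Lemma~\ref{lem:monotone} and induction on $A$. Hence so is $\Phi(G)\subseteq\Phi(G')$. Let $G_0=\emptyset$ and $G_{k+1}=\Phi(G_k)$, and let $G$ be the union of this increasing sequence. Each morphism of $\OO_G$ is a finite composite of steps and isomorphisms, so $T_G(A)=\bigcup_kT_{G_k}(A)$. Therefore $\Phi(G)=G$.

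Suppose that $i$ has been defined on $\OO_{G_k}$. This determines the maps $e_t$ for $t\in T_{G_k}(A)$. Extend $i$ to $\OO_{G_{k+1}}$ by sending each new generator $\vec t$ to
\begin{equation}\label{eq:generator}
\beta\big((i\Gamma_{t_q})_q,v\big)\xrightarrow{\ \beta((e_{t_q})_q,1)\ }\beta(\vec A,v)\xrightarrow{\ \text{counit}\ }B.
\end{equation}
Later extensions of $i$ do not change these maps $e_t$. Since $G$ is the disjoint union of the $G_{k+1}\smallsetminus G_k$, the resulting morphism $i\colon\OO_G\to\LL$ sends every generator to \eqref{eq:generator}, naturally in the generator.

The presheaf part of $\beta(N\vec A,jv)$ is $\colim_{\vec t}\,y(\src\vec t\,)$. The generators define a map from it to $y\bar B$. The natural identification of their images with \eqref{eq:generator} makes this a map in $\Gl(i)$ over the counit.
\end{proof}

\begin{thm}\label{thm:main}
Let $\M$ be a convex base. For every set of atoms, the fibres of the free closed algebra $\LL$ are ordinary categories. Thus $\LL\simeq h\LL$.
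\end{thm}

\begin{proof}
Choose $G$ and $i$ as in Lemma~\ref{lem:apply}. By Lemma~\ref{lem:glue} and initiality, there is a closed morphism $s\colon\LL\to\Gl(i)$ with $sa=ja$ for each atom, and $\pi s\simeq1$. By induction on the formula $A$, we construct maps
\[
j\bar A\xrightarrow{\ \rho_A\ }sA\xrightarrow{\ \nu_A\ }NA
\]
lying over the identity of $A$. We use Lemma~\ref{lem:normal} to identify $NA$.

For an atom, both maps are identities. For $\beta(\vec A)$, apply $\beta$ to the maps already constructed. For $v=\beta^p(\vec A;B)$, let $\rho_v$ be the transpose of
\[
\beta(s\vec A,jv)\xrightarrow{\ \beta(\nu,1)\ }\beta(N\vec A,jv)\xrightarrow{\ \mathrm{app}_v\ }j\bar B\xrightarrow{\ \rho_B\ }sB.
\]
This composite lies over the counit, so its transpose lies over the identity. Let $\nu_v$ be the map
\[
\beta^p(\rho;\nu_B)\colon\beta^p(s\vec A;sB)\to\beta^p(j\bar{\mathbf A};NB).
\]

For formulas $A,B$ of the same mode, the composite
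\[
\Map_\LL(A,B)\xrightarrow{\ \nu_B\circ s(-)\circ\rho_A\ }\Map(j\bar A,NB)\xrightarrow{\ \pi\ }\Map_\LL(A,B)
\]
is now homotopic to the identity. By \eqref{eq:yoneda}, the middle space is $n(B)(\bar A)$, which is discrete by Lemma~\ref{lem:normal}. A retract of a discrete space is discrete, and every object of $\LL$ is equivalent to a formula.
\end{proof}

\begin{cor}\label{cor:transfer}
Let $\M$ be convex, and let $\D$ be any closed algebra with a chosen object for each atom. The space of closed morphisms from the ordinary free closed algebra $h\LL$ to $\D$ which respect these choices is contractible.
\end{cor}

In particular, a commutative diagram in a fibre of $h\LL$ gives a homotopy coherent diagram in $\D$, with no further choices.

\section{(Co)cartesian case: fibrewise closed structures}\label{sec:fibrewise}

For a small category $\J$, let $\M_\J$ be the multicategory with the same objects and with
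\[
\M_\J(X_1,\dots,X_n;Y)=\prod_q\J(Y,X_q).
\]
Its algebras are the functors from $\J^\op$ to symmetric monoidal $\infty$-categories \cite[2.4.3.18]{HA}. When $\J$ has finite products, $\M_\J$ underlies the cocartesian monoidal category $\J^\op$. This description is then the equivalence between global and fibrewise structures of \cite[\S4]{MV}. An algebra is closed exactly when its fibres are closed monoidal and each $f^*$ has a right adjoint $f_*$. Its formulas are thus built from $1$, $\otimes$, $[-,-]$, $f^*$ and $f_*$.

Following \cite{DPP}, we call $\J$ \define{factorization preordered} if, for all arrows
\begin{equation}\label{eq:fp}
f\colon X\to Y,\qquad u,u'\colon Y\to Z,\qquad g\colon Z\to W,
\end{equation}
the equations $uf=u'f$ and $gu=gu'$ together imply $u=u'$. Examples include posets, groupoids, free categories, and any category whose arrows are all monic or all epic.

\begin{thm}\label{thm:fibrewise}
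For a small category $\J$, the following are equivalent.
\begin{enumerate}
\item The category $\J$ is factorization preordered.
\item The base $\M_\J$ is convex.
\item For every set of atoms, the free closed $\M_\J$-algebra has ordinary fibres.
\end{enumerate}
\end{thm}

\begin{proof}
A factor of $(\alpha_q\colon Y\to X_q)_q$ consists of a nonempty set $N$ of inputs, an arrow $u\colon Y\to Z$, and arrows $\sigma_q\colon Z\to X_q$ with $\sigma_qu=\alpha_q$ for $q\in N$. Factors are compatible exactly when their sets of inputs are disjoint, and they then determine the decomposition. So (C1) and (C2) hold for every $\J$. The only part of (C3) which is not automatic is that replacing $u$ by $uf$ is injective on factors. This follows from (1), since $N$ is nonempty. Hence (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:main}.

Suppose that (1) fails. Choose $u\ne u'$ in \eqref{eq:fp} with $uf=u'f$ and $gu=gu'=z$. Let $\LL$ be free on one atom $a$ of mode $W$. Let $\OO$ be the algebra \eqref{eq:pushout} with two variables $a,v$ of mode $W$, of weights $0$ and $1$, and with one generator $g^*v\to g^*a$. Define $i\colon\OO\to\LL$ by $ia=a$ and $iv=g_*g^*a$, sending the generator to the counit. Put
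\[
(P,B)=f^*f_*(zf)^*ja\in\Gl(i).
\]
We first show that $P$ is a retract of $i^*B$.

Let $k\colon\LL\to\PP(\OO)$ be the closed morphism with $ka=ya$. The universal property of $\OO$, applied to $\PP(\OO)^{[1]}$, gives a monoidal transformation $\eta\colon y\to ki$. It is the identity at $a$, and at $v$ it is the transpose $yv\to g_*g^*ya$ of the generator. By (F2), $k$ and $\eta$ extend to $\tilde k\colon\PP(\LL)\to\PP(\OO)$ and $\tilde\eta\colon1\to\tilde ki_!$. We obtain a morphism of algebras
\[
\Lambda\colon\Gl(i)\to\PP(\OO)^{[1]},\qquad (Q,C)\longmapsto\big(Q\to\tilde ki_!Q\to kC\big).
\]
It commutes with $f_*$ because its source and target do, by Lemma~\ref{lem:glue} and because $k$ is closed. Since $\Lambda(ja)$ is an equivalence, so is $\Lambda(P,B)$. The map $(P,B)\to(i^*B,B)$ shows that this equivalence factors through $P\to i^*B$. So $P$ is a retract of $i^*B$.

Now let $c=(zf)^*v$ and $d=(zf)^*a$. On presheaves, $f_*$ is restriction along $f^*\colon\OO(Y)\to\OO(X)$, and $f^*$ is left Kan extension. Hence $P(c)$ is the classifying space of the category of factorizations
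\[
c\to f^*e\to d,\qquad e\in\OO(Y).
\]
Steps preserve the number of variables, so only contexts with one variable occur. These have the form $x^*v$ or $x^*a$, for an arrow $x$ into $W$. By Proposition~\ref{prop:maps}, their mapping spaces are discrete, and the only non-identity morphisms are the maps $x^*v\to x^*a$ indexed by the lifts of $x$ along $g$. No two of these are composable, so $P(c)$ is a graph.

This graph has the vertices $c=f^*z^*v\xrightarrow{uf}d$ and $c\xrightarrow{uf}f^*z^*a=d$. Since $uf=u'f$, the lifts $u$ and $u'$ of $z$ give two distinct edges between them. So $P(c)$ has a nontrivial fundamental group. It is a retract of
\[
i^*B(c)=\Map_\LL\big((zf)^*g_*g^*a,\ f^*f_*(zf)^*a\big),
\]
which is therefore not discrete.
\end{proof}

\begin{cor}
If $\J$ has finite products, then the free closed $\M_\J$-algebras have ordinary fibres if and only if $\J$ is a preorder.
\end{cor}

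\begin{proof}
A preorder is factorization preordered. Otherwise some object $X$ has distinct projections $X\times X\to X$. These are equalized by the diagonal $\Delta$ and coequalized by $p\colon X\to1$.
\end{proof}

In the latter case, the proof of Theorem~\ref{thm:fibrewise} gives an essential loop of canonical maps from $p^*p_*p^*a$ to $\Delta^*\Delta_*p^*a$. No computation in homotopy categories can detect it.

\section{Examples}\label{sec:examples}

We verify convexity for some bases whose closed algebras are in everyday use.

\subsection{Closed monoidal categories}

In the commutative operad, a factor is a nonempty set of inputs. In the associative operad, it is a nonempty interval of inputs. In both cases, factors are compatible exactly when they are disjoint, and they determine the decomposition. Both operads are therefore convex.

\begin{cor}
The free closed symmetric monoidal $\infty$-category on a set of objects is an ordinary category. The same holds for the free biclosed monoidal $\infty$-category.
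\end{cor}

Call a formula \emph{constant} if it contains no atom. Call it \emph{proper} if it has no subformula $[A,B]$ with $B$ constant and $A$ not constant. Kelly and Mac~Lane \cite{KM} proved that canonical maps between proper formulas agree if they pair the occurrences of the atoms in the same way. Combining this with the corollary gives the following.

\begin{cor}
Let $A$ and $B$ be proper formulas in which, taken together, no atom occurs more than twice. In the free closed symmetric monoidal $\infty$-category, $\Map(A,B)$ is empty or contractible.
\end{cor}

For improper formulas such as $[[[a,1],1],1]$, there can be distinct canonical maps with the same pairing. Each of them still lies in a contractible component. Algebraic structures also transfer by Corollary~\ref{cor:transfer}. Any monoid, commutative monoid or module constructed by a diagram chase in the ordinary free closed category gives an $E_1$-algebra, $E_\infty$-algebra or module in every closed symmetric monoidal $\infty$-category.

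The same description of factors applies when the base is a commutative monoid, regarded as a discrete monoidal category. Higher coherence thus holds for graded closed monoidal categories, where the tensor product is global and does not restrict to the fibres.

\subsection{The six operations}

Let $\J$ be a finite poset, and let $x\colon\J\to\mathcal C$ be a diagram in an $\infty$-category with finite limits. For a functor $F$ from $\J$ to finite sets, let $x^F$ be the limit of $x$ over the category of elements of $F$. These objects include the vertices of the diagram and their iterated fibre products. An injection $F'\to F$ induces a map $x^F\to x^{F'}$, which we call a \define{projection}. The arrows of the diagram are projections, as are the maps from a product or fibre product of vertices to its factors.

Let $\mathcal A$ be the closure of the representables under finite colimits in the $\infty$-category of functors from $\J$ to spaces. Then $\mathcal A^\op$ is the free $\infty$-category with finite limits on $\J$. Inside the $\infty$-operad of correspondences in $\mathcal A^\op$, we define a suboperad $\mathrm{Corr}_\J$. Its modes are the functors from $\J$ to finite sets, one from each isomorphism class. An operation from $F_1,\dots,F_n$ to $F_0$ is another such functor $Z$, its \emph{apex}, with an injection $F_q\to Z$ for each $0\le q\le n$. Composition is by pushout. A pushout of injections of sets is a homotopy pushout and its structure maps are injective, so these operations are closed under composition.

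A \define{six-functor formalism} on $(\mathcal C,E)$ is a lax symmetric monoidal functor $\mathrm{Corr}(\mathcal C,E)\to\Cat_\infty$ for which $f^*$, $f_!$ and $A\otimes-$ have right adjoints; see \cite{Man,CLL}. In other words, it is a closed monoidal opindexed $\infty$-category over correspondences. If the projections lie in $E$, it restricts along $F\mapsto x^F$ to a closed $\mathrm{Corr}_\J$-algebra. This algebra contains $\otimes$, $[-,-]$, and the functors $f^*,f_*,f_!,f^!$ for all projections $f$. It also contains the associated base change, projection and K\"unneth equivalences.

\begin{thm}\label{thm:six}
The base $\mathrm{Corr}_\J$ is convex. Hence all spaces of canonical maps between formulas built from the six operations along projections are discrete.
\end{thm}

\begin{proof}
The apexes of two operations embed in the apex of their composite, which gives (C1). Consider an operation with apex $Z$. A factor consists of a nonempty set $N$ of inputs, a subfunctor $Z'\subseteq Z$ containing their images, and an injection $Y\to Z'$ from a mode. Call $Z'\smallsetminus Y$ its \emph{interior}. The only condition on these data is that the complement of the interior be a subfunctor of $Z$ containing the images of the other inputs and of the output.

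In a decomposition, the apex of $\gamma$ is the complement of the union of the interiors. This gives (C2). The factors $(N_l,Y_l\to Z'_l)$ of a decomposition have disjoint sets $N_l$, and the interior of each is disjoint from all the other $Z'_m$. Conversely, suppose these two conditions hold. The intersection of the complements of the interiors is then a subfunctor containing every $Y_l$, and $Z$ is obtained by gluing the $Z'_l$ to it. So the factors are compatible.

Embedding $Z$ in the apex of a composite changes neither the data of a factor nor these two conditions. This gives (C3), and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:six} does not cover functors along diagonals, and Section~\ref{sec:fibrewise} shows that diagonals already obstruct higher coherence for four operations. Nor does it impose identifications such as $f_!\simeq f_*$ for proper maps, which require non-invertible 2-cells in the base. We also do not claim that convexity is necessary for bases other than $\M_\J$.
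\end{rmk}

\appendix

\section{The cubical structure of free algebras}\label{sec:cubes}

Here we prove Proposition~\ref{prop:maps}. We first present $\OO_G$ as the realization of a cubical object, and then filter that object by weight.

\subsection{Cubes}

Let $\square$ be the category whose objects are finite sets, and in which a morphism $I\to I'$ is an injection together with a function from its complement to $\{0,1\}$. It is symmetric monoidal under disjoint union. The assignment $I\mapsto[1]^I$ is a symmetric monoidal functor, taking morphisms to inclusions of faces. It extends to a colimit-preserving symmetric monoidal functor
\[
|-|\colon\PP(\square)\to\Cat_\infty.
\]
Write $\square^I$ for the representables. Form the pushout \eqref{eq:pushout} among algebras in $\PP(\square)$, using $\square^1$ and its two vertices in place of $[1]$ and $\partial[1]$. Call the result $K$. By (F1), $|K|\simeq\OO_G$.

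Restriction to the groupoid of finite sets and bijections preserves colimits and is lax monoidal for Day convolution. It is in fact monoidal, since a face of a product of cubes is uniquely a product of faces. After this restriction, $\square^1$ is the coproduct of its two vertices and a point in degree one. Hence $K$ restricts to the free algebra on $V$ in degree zero and $G$ in degree one.

By (F1), $K(X)(I)$ is therefore the groupoid of operations with output $X$ whose inputs are labelled by an $I$-indexed family of generators, and otherwise by variables. The face maps replace generators by their sources or targets. So the vertices of $K$ are the contexts, and the cubes with initial vertex $c$ are those described in Section~\ref{sec:contexts}.

\subsection{The weight filtration}

Fix a mode, and omit it from the notation. Let $K_n\subseteq K$ consist of the cubes whose initial vertex has weight at most $n$, with $K_{-1}=\emptyset$. Let $E_n$ be the $\infty$-category of cubes whose initial vertex has weight exactly $n$, with morphisms the inclusions of faces containing that vertex. It maps to the groupoid $S_n$ of contexts of weight $n$. The fibre over $c$ is the poset of simplices of $\St(c)$, including the empty one.

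Let $\partial^+\square^I\subseteq\square^I$ be the union of the faces which miss the initial vertex. Since steps lower the weight, we have an attaching map into $K_{n-1}$, and
\begin{equation}\label{eq:attach}
K_n\simeq K_{n-1}\amalg_{\colim_{E_n}\partial^+\square^I}\colim_{E_n}\square^I.
\end{equation}
To see this, evaluate at $I'$. The set $\square(I',I)$ splits, naturally over $E_n$, into the faces which miss the initial vertex and those which contain it. The colimit of the second summand is the space of $I'$-cubes of initial weight $n$.

Identify $[1]^I$ with the poset of subsets of $I$. Then $|\partial^+\square^I|$ is the poset of nonempty subsets. Indeed, $\partial^+\square^I$ is the colimit, over nonempty $\tau\subseteq I$, of the faces consisting of the subsets containing $\tau$. A given chain of nonempty subsets lies in such a face exactly when $\tau$ is contained in its least element. These $\tau$ form a contractible poset, so the levelwise colimit of the nerves is the nerve of the union.

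The same argument, using the greatest element of a chain, shows that the colimit of $|\partial^+\square^\sigma|$ over $\sigma\in\St(c)$ is the poset $B_c$ of nonempty simplices of $\St(c)$. Moreover, $[1]^\sigma$ is the left cone on $|\partial^+\square^\sigma|$, and left cones commute with weakly contractible colimits. Realizing \eqref{eq:attach} thus gives
\[
|K_n|\simeq|K_{n-1}|\amalg_{\colim_{c\in S_n}B_c}\colim_{c\in S_n}B_c^{\triangleleft},
\]
where $B_c\to|K_{n-1}|$ sends $\sigma$ to $c/\sigma$.

A functor from $|K_n|$ to spaces therefore consists of a functor $F_0$ on $S_n$, a functor $F$ on $|K_{n-1}|$, and natural maps $F_0(c)\to\lim_{\sigma\in B_c}F(c/\sigma)$. In this description, evaluation at $d\in|K_{n-1}|$ is corepresented by the pair $(\emptyset,\Map(d,-))$. Evaluation at $c\in S_n$ is corepresented by the pair
\[
\Big(\Map_{S_n}(c,-),\ \colim_{\sigma\in B_c^\op}\Map(c/\sigma,-)\Big)
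\]
with its tautological structure maps. By the Yoneda lemma, $|K_{n-1}|$ and $S_n$ are full subcategories of $|K_n|$, there are no maps from the former to the latter, and the remaining mapping spaces are given by the displayed colimit. Passing to the colimit over $n$ proves Proposition~\ref{prop:maps}. \qed

\end{document}
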